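\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\operatorname{cl}}

\title{A canonical tangle-tree duality theorem\\ for connectivity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connectivity function of branch-width~$k$ has a canonical decomposition of width $O(k^2\log^8k)$ along a tree in which some nodes are cyclically ordered. This is best possible up to the logarithmic factor. More generally, every connectivity function decomposes canonically, with bounds polynomial in~$k$, into cyclic parts and parts which no separation of order at most~$k$ can break.
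\end{abstract}

\section{Introduction}

Robertson and Seymour~\cite{RS} introduced \emph{tangles} to describe the highly connected regions of a graph, and proved two fundamental theorems about them. The \emph{tree-of-tangles theorem} arranges these regions in a tree, and the \emph{tangle-tree duality theorem} describes the structure that arises in their absence. Both theorems hold for all \emph{connectivity functions}, that is, integer-valued symmetric submodular functions. They therefore apply to vertex- and edge-connectivity in graphs and hypergraphs, to cut-rank, and to matroids.

Much work has gone into making the first theorem \emph{canonical}, which means that the tree should commute with isomorphisms. This was done for graphs in~\cite{CDHH} and for submodular order functions in~\cite{DHL}. Elbracht and Kneip~\cite{EK} then obtained canonical trees of tangles from structural submodularity alone. Such a tree only has to tell the tangles apart, however, and it need not reveal anything about the inside of its parts. For this one turns to the second theorem:

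\begin{THM}[\cite{RS}, see also~\cite{GGRW}]\label{thm:RS}
A connectivity function on at least two elements has no tangle of order $k+1$ if and only if it has a branch-decomposition of width at most~$k$.
\end{THM}

Theorem~\ref{thm:RS} has no canonical version as it stands, since a long cycle has no decomposition of small width along a tree that respects its rotations. For the smallest orders the remedy is classical: the canonical decompositions of Tutte~\cite{Tutte} and of Cunningham and Edmonds~\cite{CE} keep cyclic parts intact. This raises the question whether cycles are the only obstruction to canonicity, for every~$k$ and every connectivity function.

In this paper we show that they are. Our decompositions, called \emph{hierarchies}, partition the ground set recursively. Some of their nodes are \emph{cyclic} and carry a cyclic order on their children; the others are \emph{plain}. A plain node has \emph{width} at most~$K$ if every union of its children has order at most~$K$. For a cyclic node this is asked only of unions of consecutive children. Formal definitions are given in Section~\ref{sec:defs}.

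\begin{THM}\label{thm:duality}
Let $k\ge2$. Every connectivity function without a tangle of order $k+1$ has a canonical hierarchy in which every node has width $O(k^2\log^8k)$.
\end{THM}

A hierarchy of width~$K$ can be refined to a branch-decomposition of width at most~$K$, so it certifies that there is no tangle of order $K+1$. The bound in Theorem~\ref{thm:duality} is optimal up to the logarithmic factor: toroidal grids require width $\Omega(k^2)$. The same example shows that, in contrast to~\cite{DHL,EK}, it is essential that the orders are integers.

Our method also works in the presence of tangles. It then yields a decomposition in the spirit of Tutte's, for every~$k$ and with no assumption on the function. We call a node \emph{$(K,k)$-unbreakable} if every separation of order at most~$k$ has a side which meets every union of children in a set of order at most~$K$.

\begin{THM}\label{thm:main}
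For every $k\ge2$ there is a $K=O(k^4\log k)$ such that every connectivity function has a canonical hierarchy in which every node has order at most~$K$, every cyclic node has width at most~$K$, and every plain node is $(K,k)$-unbreakable. This hierarchy distinguishes any two tangles of order greater than~$K$ that differ on a separation of order at most~$k$.
\end{THM}

For graphs the two theorems take the following form. A vertex set~$X$ is \emph{$(q,k)$-unbreakable} if $|X\cap A|\le q$ or $|X\cap B|\le q$ for every separation $(A,B)$ of order at most~$k$.

\begin{COR}\label{cor:graphs}
Let $k\ge2$. Every finite graph has a canonical tree-decomposition of adhesion at most $q=O(k^4\log k)$ in which each bag either is $(q,k)$-unbreakable or has a torso with a canonical cycle-decomposition into bags of size at most~$q$. For graphs of tree-width at most~$k$ one can take $q=O(k^2\log^8k)$ and replace `is $(q,k)$-unbreakable' with `has size at most~$q$'.
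\end{COR}

Let us compare this with earlier work. Tutte's theorem was extended to $3$-connected graphs by Carmesin and Kurkofka~\cite{CK}, and to $4$-connected graphs by Kurkofka and Planken~\cite{KP}. The closest result to ours is the recent cactus theorem of Bourneuf, Carmesin, Kurkofka and Planken~\cite{BCKP}. It displays all separations of order at most~$k$ of a $(q,k-1)$-unbreakable graph, up to an error of $2^{(q+k)^{O(1)}}$ vertices. Other graphs are reached by applying it recursively to minors, one order at a time. Theorem~\ref{thm:main} does not attempt to display all separations. In return it needs no connectivity assumption, gives a single decomposition with polynomial bounds, and is not confined to graphs.

For connectivity functions, the flowers of Clark and Whittle~\cite{CW} describe separations of one order relative to one robust tangle, up to an equivalence. DeVos and Mohar~\cite{DM} showed that large connected vertex-transitive graphs of bounded tree-width are ring-like. Tree-decompositions into unbreakable bags, which cannot in general be canonical, were constructed in~\cite{CLPPS}. In isomorphism testing one obtains invariant decompositions either after fixing some vertices~\cite{LPPS}, or by replacing the tree with a directed acyclic graph of overlapping pieces~\cite{GM,GS}. To our knowledge Theorems~\ref{thm:duality} and~\ref{thm:main} were not previously known with any bound depending only on~$k$.

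The idea of the proof is to take a non-canonical separation and move it by a random automorphism. The probability that two elements get separated is then an invariant distance. Integrality forces the resulting space to be essentially one-dimensional, and such a space can either be cut up invariantly or is rotated like a circle. In the last step we use a theorem of Breuillard and Tointon~\cite{BT} on finite groups of large diameter. This makes the absolute constants in our bounds ineffective. We do not claim an efficient algorithm.

Section~\ref{sec:defs} contains the definitions and two known lemmas, and Section~\ref{sec:dist} introduces the distance. In Sections~\ref{sec:unbal} and~\ref{sec:bal} we construct a single node of the hierarchy. We prove Theorems~\ref{thm:duality} and~\ref{thm:main} in Section~\ref{sec:proof}. Corollary~\ref{cor:graphs} and the lower bound follow in Section~\ref{sec:graphs}.

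\section{Connectivity Functions and Hierarchies}\label{sec:defs}

Throughout, $V$ is a finite non-empty set, $\co X=V\sm X$, and $k\ge2$ is an integer. Logarithms written $\log$ have base~$2$, and all implied constants are absolute.

A \emph{connectivity function} on~$V$ is a map $f\colon2^V\to\mathbb N$ such that $f(\emptyset)=0$, $f(X)=f(\co X)$ and $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$ for all $X,Y\sub V$. We call $f(X)$ the \emph{order} of~$X$ and of the \emph{separation} $\{X,\co X\}$. An \emph{isomorphism} of connectivity functions is a bijection of their ground sets that preserves the order of every set.

Symmetry and submodularity give $f(X\sm Y)+f(Y\sm X)\le f(X)+f(Y)$. Hence each of $X\cap Y$, $X\cup Y$, $X\sm Y$ and $X\triangle Y$ has order at most $f(X)+f(Y)$. As $X\sm A=(X\cup A)\sm A$, we also have
\begin{equation}\label{eq:super}
f(X\cap A)+f(X\sm A)\le f(X)+2f(A).
\end{equation}

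A \emph{tangle of order $k+1$} declares one side of each separation of order at most~$k$ to be \emph{small}, and the other \emph{big}, so that no three small sets cover~$V$ and no singleton is big. A \emph{branch-decomposition} is a tree with leaf set~$V$ whose other vertices have degree~$3$. Each of its edges induces a separation, and its \emph{width} is the largest order of these. The least such width is the \emph{branch-width} of~$f$.

Let $\cP$ be a family of disjoint subsets of~$V$. Its \emph{width} is the largest order of a union of members of~$\cP$. A set~$A$ is \emph{$K$-light for}~$\cP$ if $f(A\cap U)\le K$ for every such union~$U$. A \emph{random union} of~$\cP$ includes each member independently with probability~$1/2$. A set~$Z$ \emph{splits} a set~$X$ if it meets~$X$ but does not contain it. When forming partitions we tacitly discard empty sets.

A \emph{hierarchy} on a non-empty set $W_0\sub V$ is a family~$\cH$ of non-empty subsets of~$W_0$, any two of them disjoint or comparable, which contains~$W_0$ and all its singletons. Its \emph{nodes} are its members with at least two elements. Each node is partitioned by its \emph{children}, its maximal proper subsets in~$\cH$. As part of the structure each node is declared \emph{plain} or \emph{cyclic}, and the children of a cyclic node carry a cyclic order, which we identify with its reverse. A hierarchy \emph{of}~$f$ is a hierarchy on~$V$.

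The \emph{width} of a plain node is the width of its family of children. The \emph{width} of a cyclic node is the largest order of a union of consecutive children. A node is \emph{$(K,k)$-unbreakable} if, whenever $f(A)\le k$, one of $A$ and~$\co A$ is $K$-light for its family of children. A hierarchy \emph{distinguishes} two tangles if one of its members is small in one and big in the other.

As in~\cite{EK}, an assignment $f\mapsto\cH(f)$ is \emph{canonical} if every isomorphism from $f$ to~$f'$ maps $\cH(f)$ to $\cH(f')$, together with its cyclic nodes and their cyclic orders.

For disjoint sets $X$ and~$X'$, an \emph{$X$--$X'$ cut} is a set~$Z$ with $X\sub Z\sub\co{X'}$. We write $\kappa(X,X')$ for the least order of such a cut. The function~$\kappa$ is symmetric, and it is monotone and submodular in each argument. The $X$--$X'$ cuts of least order are closed under union and intersection. We call the smallest of them the \emph{closest} $X$--$X'$ cut.

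We need two known facts. The first is the convexity of the Lov\'asz extension.

\begin{LEM}[\cite{Lovasz}]\label{lem:average}
Let $Z$ be a random subset of~$V$, and let $\varphi(v)$ be the probability that $v\in Z$. Then $\int_0^1f(\{v:\varphi(v)>t\})\,dt\le\E f(Z)$.
\end{LEM}

The second is Razborov's bound on submodular complexity measures. We repeat his argument in our setting. The \emph{atoms} of $A_1,\dots,A_m\sub V$ are the maximal subsets of~$V$ that no~$A_i$ splits.

\begin{LEM}[See~\cite{Razborov}]\label{lem:atoms}
The atoms of $A_1,\dots,A_m$ form a partition of width at most $2\sum_if(A_i)$.
\end{LEM}

\begin{proof}
Let $U_i$ be a random union of the atoms of $A_1,\dots,A_i$, so that $f(U_0)=0$. The set $U_i\cap A_i$ is distributed like $U_{i-1}\cap A_i$, and the complement of $U_i\sm A_i$ is distributed like $U_{i-1}\cup A_i$. Therefore
\[\E f(U_i)\le\E\big(f(U_{i-1}\cap A_i)+f(U_{i-1}\cup A_i)\big)\le\E f(U_{i-1})+f(A_i).\]
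Any fixed union~$Z$ of atoms is the symmetric difference of $U_m$ and $U_m\triangle Z$, and these two have the same distribution. Thus $f(Z)\le2\,\E f(U_m)$.
\end{proof}

\section{Distances with respect to a random set}\label{sec:dist}

In Sections~\ref{sec:dist} to~\ref{sec:bal} we fix a connectivity function~$f$ on~$V$ and a group~$\Gamma$ of automorphisms of~$f$. \emph{Invariant} means invariant under~$\Gamma$; the members of an invariant family may be permuted.

Let $U$ be a random subset of~$V$ with an invariant distribution. We write $d(u,v)$ for the probability that $U$ splits $\{u,v\}$. This is an invariant pseudometric on~$V$. Let $N_s(X)$ be the set of elements at distance at most~$s$ from~$X$, and call $N_s(v)=N_s(\{v\})$ a \emph{ball}. Two sets are \emph{$\delta$-apart} if all distances between them exceed~$\delta$. A set~$A$ is \emph{tame} if $f(A)\le k$ and $f(A\cap U)\le6k$ for every outcome of~$U$. For $0<\delta\le1/2$ put
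\[\lambda(\delta)=\frac k\delta\log\frac k\delta.\]

Inside a tame set, any two sets that are far apart can be separated cheaply, however large they are:

\begin{LEM}\label{lem:apart}
If $A$ is tame and $X,X'$ are $\delta$-apart, then $\kappa(X\cap A,\,X'\cup\co A)=O(\lambda(\delta))$.
\end{LEM}

\begin{proof}
Write $n$ for the left-hand side. We first find $X_0\sub X\cap A$ with $|X_0|\le n$ and $\kappa(X_0,X'\cup\co A)=n$. Start with $X_0=\emptyset$. As long as this connectivity is less than~$n$, the largest cut attaining it misses an element of $X\cap A$, and adding this element to~$X_0$ raises the connectivity. The same procedure on the other side, started from~$\co A$, gives $X_0'\sub X'\cap A$ with $|X_0'|\le n$ and $\kappa(X_0,X_0'\cup\co A)=n$.

Let $m=\lceil2\delta^{-1}\ln(n+1)\rceil$. Since $n^2e^{-\delta m}<1$, there are outcomes $U_1,\dots,U_m$ of~$U$ such that each pair from $X_0\times X_0'$ is split by one of them. Consider the atoms of $A,A\cap U_1,\dots,A\cap U_m$. The union of those that meet~$X_0$ avoids $X_0'\cup\co A$. Lemma~\ref{lem:atoms} therefore gives $n\le2k+12km$, which implies $n=O(\lambda(\delta))$.
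\end{proof}

We can do this for a whole family of sets, invariantly and in all tame sets at once:

\begin{LEM}\label{lem:family}
Let $\cX$ be an invariant family of sets that are pairwise $3\delta$-apart. Then there is an invariant family $\{Y_X:X\in\cX\}$ of disjoint sets, with $X\sub Y_X\sub N_\delta(X)$, for which every tame set is $O(\lambda(\delta))$-light.
\end{LEM}

\begin{proof}
Let $X^*=\bigcup\cX$, let $Y$ be the closest $X^*$--$\co{N_\delta(X^*)}$ cut, and put $Y_X=Y\cap N_\delta(X)$. This family is invariant and its members are disjoint.

Let $A$ be tame. By Lemma~\ref{lem:apart} there is a set~$Z$ of order $O(\lambda(\delta))$ with $X^*\cap A\sub Z\sub N_\delta(X^*)\cap A$. Then $(Y\sm A)\cup Z$ was a candidate for~$Y$, so $f(Y)\le f(Y\sm A)+f(Z)$. By~\eqref{eq:super} we obtain $f(Y\cap A)\le f(Z)+2k$.

Now let $\cX'\sub\cX$. The sets $N_\delta(X)$ are pairwise $\delta$-apart. Lemma~\ref{lem:apart} thus gives a set~$Z'$ of order $O(\lambda(\delta))$ which contains $N_\delta(X)\cap A$ for all $X\in\cX'$ and avoids $N_\delta(X)$ for all other $X\in\cX$. Hence $A\cap\bigcup_{X\in\cX'}Y_X=(Y\cap A)\cap Z'$ has order $O(\lambda(\delta))$.
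\end{proof}

For the next two sections we also fix an invariant probability measure~$\nu$ on~$V$. A set is \emph{balanced} if its measure lies in $[1/3,2/3]$. Our aim is to cut~$V$ invariantly into pieces none of which carries almost all of the measure. How we do this depends on whether there is a balanced set of order at most~$k$.

\section{Measures without a balanced separation}\label{sec:unbal}

Suppose in this section that no set of order at most~$k$ is balanced. Call a set \emph{$\nu$-small} if it has order at most~$k$ and measure less than~$1/3$. Every separation of order at most~$k$ then has a $\nu$-small side.

\begin{LEM}\label{lem:unbal}
There is an invariant partition~$\cQ$ of~$V$ for which every $\nu$-small set is $O(k^4\log k)$-light, and each of whose parts is a singleton or is contained in a $\nu$-small set. In particular, every part that is not a singleton has order $O(k^4\log k)$ and measure less than~$1/3$.
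\end{LEM}

Let $V_0$ be the union of all $\nu$-small sets. We begin with a partition that need not be invariant.

\begin{LEM}\label{lem:star}
There is a partition~$\cP$ of~$V_0$ into subsets of $\nu$-small sets for which every $\nu$-small set is $6k$-light.
\end{LEM}

\begin{proof}
Among all partitions of~$V_0$ into subsets of $\nu$-small sets choose~$\cP$ so that a random union~$U$ of~$\cP$ has least expected order. Let $A$ be $\nu$-small. Comparing~$\cP$ with $\{A\}\cup\{P\sm A:P\in\cP\}$ gives $\E f(U)\le\E f(U\sm A)+k$. By~\eqref{eq:super} this implies $\E f(U\cap A)\le3k$. If $Z$ is any fixed union of parts, then $Z\cap A$ is the symmetric difference of $U\cap A$ and $(U\triangle Z)\cap A$, which are equally distributed. So $f(Z\cap A)\le6k$.
\end{proof}

If $X$ is contained in a $\nu$-small set, let its \emph{rank} $\rho(X)\le k$ be the least order of such a set. Suppose that $A,A'\supseteq X$ are $\nu$-small and have order~$\rho(X)$. Then $f(A\cap A')\ge\rho(X)$, and so $f(A\cup A')\le\rho(X)$. As $A\cup A'$ has measure less than~$2/3$ and is not balanced, it is $\nu$-small. Hence there is a largest $\nu$-small set of order $\rho(X)$ containing~$X$, its \emph{closure} $\cl(X)$. If $X\sub X'$ have the same rank, then $\cl(X')\sub\cl(X)$; thus $\cl(X)$ contains~$X'$, and $\cl(X)=\cl(X')$.

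\begin{proof}[Proof of Lemma~\ref{lem:unbal}]
Take $\cP$ from Lemma~\ref{lem:star}. Choose $g\in\Gamma$ uniformly at random and let $U$ be a random union of~$g\cP$. We use the distance given by~$U$. All $\nu$-small sets are tame. Let $\delta=1/(13(k+1)^2)$ and $s=6(k+1)\delta$.

We claim that for $v\in V_0$ the ball $N_s(v)$ is contained in a $\nu$-small set. An element~$u$ lies outside the part of $g\cP$ containing~$v$ with probability $2d(u,v)$. Since $2s(k+1)<1$, any $k+1$ elements of $N_s(v)$ lie in a common part of some~$g\cP$, and hence in a $\nu$-small set. Now start with $X=\emptyset$, and keep adding to~$X$ an element of $N_s(v)\sm\cl(X)$. Each step raises the rank, and a set of $k+1$ elements of the ball has rank at most~$k$. So after at most~$k$ steps we have $N_s(v)\sub\cl(X)$, as claimed.

For $1\le i\le k+1$ let $C_i$ be the set of those $v\in V_0$ for which $N_{6(i-1)\delta}(v)$ and $N_{6i\delta}(v)$ have the same rank. For $v\in C_i$ let $F_i(v)$ be their common closure. As ranks lie in $\{0,\dots,k\}$, the sets~$C_i$ cover~$V_0$. If $u,v\in C_i$ and $d(u,v)\le3\delta$, then the ball $N_{(6i-3)\delta}(u)$ lies between the two balls around~$u$ and also between the two balls around~$v$. Its closure is therefore both $F_i(u)$ and $F_i(v)$.

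The fibres of~$F_i$ thus form an invariant family~$\cX_i$ of sets that are pairwise $3\delta$-apart. Apply Lemma~\ref{lem:family} to obtain sets $Y_{i,X}$ for $X\in\cX_i$, and let $Y_i\supseteq C_i$ be their union. Each $Y_{i,X}$ lies in $N_\delta(X)$, and hence in the $\nu$-small set that $F_i$ assigns to the elements of~$X$. Let $\cQ$ consist of the sets $Y_{i,X}\sm(Y_1\cup\dots\cup Y_{i-1})$ and the singletons outside~$V_0$.

Let $Z$ be a union of parts of~$\cQ$. Then $Z\cap V_0=\bigcup_i\big(Z_i\sm(Y_1\cup\dots\cup Y_{i-1})\big)$, where each~$Z_i$ is a union of sets~$Y_{i,X}$. If $A$ is $\nu$-small, then $A\cap Z$ is therefore a union of atoms of the $2(k+1)$ sets $A\cap Y_i$ and $A\cap Z_i$. Each of these has order $O(\lambda(\delta))=O(k^3\log k)$, and Lemma~\ref{lem:atoms} completes the proof.
\end{proof}

\section{Measures with a balanced separation}\label{sec:bal}

Suppose now that there is a balanced set~$A_0$ of order at most~$k$. This is the case in which cycles appear.

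\begin{LEM}\label{lem:bal}
There is an invariant partition~$\cQ$ of~$V$ of width $O(k^2\log^8k)$ with the following property. If $\cQ$ has a part~$Y$ of measure greater than~$0.9$, then $Y$ has an invariant cyclically ordered partition into \emph{petals} of measure at most~$1/2$, in which every union of consecutive petals has order $O(k^2\log^8k)$.
\end{LEM}

Throughout this section $d$ is the distance given by $U=gA_0$, with $g\in\Gamma$ uniformly random. The set~$V$ itself is tame. For any $v\in V$, the side of $\{U,\co U\}$ containing~$v$ has measure at most~$2/3$, and it contains any given element of $N_{1/9}(v)$ with probability at least~$8/9$. Hence
\begin{equation}\label{eq:ball}
\nu(N_{1/9}(v))\le3/4.
\end{equation}

If one deletes few vertices from a graph, then any further separation of low order splits only few of the resulting components. Our first lemma provides such components for every connectivity function. Its counting argument is related to the analysis of minimum cuts by Oum and Soko{\l}owski~\cite{OSok}.

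\begin{LEM}\label{lem:blocks}
Let $\cP$ be a partition of~$V$ of width at most~$w$. Then there is a family~$\cB$ of disjoint non-empty \emph{blocks}, each contained in a part of~$\cP$, such that
\begin{enumerate}
\item[\textup{(i)}] all but at most $6w$ parts of~$\cP$ are unions of blocks;
\item[\textup{(ii)}] $\cB$ has width at most~$4w$;
\item[\textup{(iii)}] every set $Z\sub V$ splits at most $2f(Z)+2w$ blocks.
\end{enumerate}
\end{LEM}

\begin{proof}
We may assume that the width is exactly~$w$. Let $D$ be a union of parts with $f(D)=w$. We treat the parts inside~$D$ and prove half of each bound; the parts inside~$\co D$ are treated in the same way.

For $X\sub D$ put $h(X)=f(D\sm X)-w\ge-w$. This function is submodular with $h(\emptyset)=0$, so it is subadditive on disjoint sets. By the choice of~$D$ we have $h(P)\le0$ for every part $P\sub D$. Note that $h(X)\le0$ implies $f(X)\le f(D)+f(D\sm X)\le2w$.

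If $R_1,\dots,R_n\sub D$ are disjoint sets with $h(R_i)=0$, then every $Z\sub D$ satisfies
\begin{equation}\label{eq:count}
f(Z)\ge\sum_{i=1}^nh(R_i\sm Z).
\end{equation}
Indeed, let $Z_i=Z\sm(R_1\cup\dots\cup R_i)$. The sets $Z_{i-1}$ and $D\sm R_i$ have intersection~$Z_i$ and union $D\sm(R_i\sm Z)$. By submodularity $f(Z_{i-1})\ge f(Z_i)+h(R_i\sm Z)$, and summing gives~\eqref{eq:count}.

By subadditivity and integrality, at most~$w$ parts contain a set on which $h$ is negative. Discard these. In each remaining part~$P$ the zeros of~$h$ include $\emptyset$ and~$P$, and they are closed under union and intersection. Suppose that $n$ of these parts~$P_i$ contain a set~$X_i$ with $h(X_i)=0<h(P_i\sm X_i)$. Then $Z=\bigcup X_i$ has order at most~$2w$, so $n\le2w$ by~\eqref{eq:count} with $R_i=P_i$. Discard these parts too.

In each part that is left the zeros of~$h$ form a Boolean algebra, and we take its minimal non-empty members as blocks. Every union~$X$ of blocks has $h(X)\le0$ and hence order at most~$2w$. On the non-empty proper subsets of a block we have $h\ge1$. So by~\eqref{eq:count} a set~$Z$ splits at most $f(Z\cap D)\le f(Z)+w$ of these blocks.
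\end{proof}

We now fix our parameters:
\[\eps=\frac1{c_1k\log^7k},\qquad m=\Big\lceil\frac{c_0}\eps\log\frac k\eps\Big\rceil,\qquad w=2km,\qquad M=106w.\]
Here $c_0$ is an absolute constant such that $M^3e^{-\eps m}<1$ whatever the values of $k$ and $\eps\le1/9$. The large absolute constant~$c_1$ will be chosen later. Both $w$ and~$M$ are $O(\lambda(\eps))$, and $\lambda(\eps)=O(k^2\log^8k)$.

The next lemma says that, apart from an invariant family of tiny sets, $V$ is covered by roughly $k/\eps$ balls of radius~$\eps$. This is the sense in which it is one-dimensional.

\begin{LEM}\label{lem:cover}
There is an invariant family of disjoint sets of diameter at most~$\eps$, of width at most~$8w$, such that the complement~$C$ of their union is covered by fewer than~$M$ balls of radius~$\eps$ with centres in~$C$.
\end{LEM}

\begin{proof}
Let $\cP$ be the partition into the atoms of $m$ independent copies of~$U$. By Lemma~\ref{lem:atoms} it has width at most~$w$. Choose~$\cB$ uniformly among the families that satisfy Lemma~\ref{lem:blocks} for $\cP$ and~$w$. The distribution of~$\cB$ is invariant. For $B\sub V$ let $p(B)$ be the probability that $B\in\cB$, and call~$B$ \emph{popular} if $p(B)>1/2$. We show that the popular sets are as desired.

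Any two popular sets occur together in some outcome of~$\cB$, so they are disjoint. Two elements at distance greater than~$\eps$ share a part of~$\cP$ with probability at most $e^{-\eps m}<1/2$, so popular sets have diameter at most~$\eps$. Let $X$ be a union of popular sets. The union of those among them that belong to~$\cB$ has order at most~$4w$, lies inside~$X$, and contains each element of~$X$ with probability greater than~$1/2$. Thus $f(X)\le8w$ by Lemma~\ref{lem:average}.

Let $(\cP',\cB')$ be an independent copy of $(\cP,\cB)$. Call an element \emph{exceptional} if it lies in no block common to $\cB$ and~$\cB'$. Each $v\in C$ is exceptional with probability $1-\sum_{B\ni v}p(B)^2\ge1/2$.

Fix an outcome for a moment. If a block of~$\cB$ is split by some block of~$\cB'$, then a random union of~$\cB'$ splits it with probability at least~$1/2$. By (ii) and~(iii) any such union splits at most $10w$ blocks of~$\cB$. So at most $20w$ blocks of~$\cB$ are split by a block of~$\cB'$, and vice versa. If two distinct blocks meet, then one of them splits the other. Together with~(i) this shows that all exceptional elements are covered by at most $26w$ parts of~$\cP$ and $26w$ parts of~$\cP'$.

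Suppose that $C$ contains $M$ elements at pairwise distances greater than~$\eps$. The probability that two of them share a part of $\cP$ or of~$\cP'$ is at most $M^2e^{-\eps m}<1/M$. The expected number of exceptional elements among them is therefore at most $52w+1$. But it is at least $M/2=53w$, a contradiction. A maximal subset of~$C$ with pairwise distances greater than~$\eps$ thus provides the required centres.
\end{proof}

To recognise a circle we need some group theory. A subset~$S$ of a group is \emph{symmetric} if it contains~$1$ and is closed under inverses. The \emph{diameter} of a finite group~$G$ with respect to a symmetric generating set~$S$ is the least~$D$ with $S^D=G$. We use the following special case of a theorem of Breuillard and Tointon, which rests on~\cite{BGT}.

\begin{THM}[{\cite[Theorem~1.3]{BT}}]\label{thm:BT}
Let $G$ be a finite group of diameter $D\ge(|G|/|S|)^{1/2}$ with respect to a symmetric generating set~$S$. Then $G$ has a normal subgroup $H\sub S^{O(D^{3/4})}$ such that $G/H$ has an abelian subgroup of index~$O(1)$.
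\end{THM}

Let $\T=\mathbb R/\Z$, and write $\|x\|$ for the distance of $x\in\T$ from~$0$. That groups of very large diameter resemble circles is known in various forms~\cite{BFT,TT}. We deduce the form we need from Theorem~\ref{thm:BT}.

\begin{LEM}\label{lem:circle}
There is an absolute constant~$c$ with the following property. Let $G$ be a finite group of diameter~$D$ with respect to a symmetric generating set~$S$. Let $M\ge2$ be such that $|G|\le M|S|$ and $D\ge c\sqrt M\log^2M$. Then $G$ acts on~$\T$ by isometries so that some element acts as a non-trivial rotation and $\|s\cdot0\|\le0.01$ for all $s\in S$.
\end{LEM}

\begin{proof}
We take $c$ large; the implied constants below do not depend on it. Factoring out the subgroup~$H$ of Theorem~\ref{thm:BT} does not increase $|G|/|S|$ and leaves a diameter of at least~$D/2$. We work in this quotient, which we again call~$G$. It has an abelian normal subgroup~$L$ of index $n=O(1)$.

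Choose coset representatives $1=t_1,\dots,t_n\in S^n$. For $g\in G$ write $t_ig=\ell_i(g)\,t_{i\cdot g}$ with $\ell_i(g)\in L$. Then
\begin{equation}\label{eq:cocycle}
\ell_i(gh)=\ell_i(g)\,\ell_{i\cdot g}(h).
\end{equation}
Let $T$ be the set of all conjugates of the elements $\ell_i(s)$ with $s\in S$. By~\eqref{eq:cocycle} this is a symmetric generating set of~$L$. We have $|T|\ge|S|/n$, and so $|L|\le M|T|$. As $L$ is abelian it suffices to conjugate by the~$t_j$, whence $T\sub S^{4n+1}$. Thus $L$ has diameter $\Omega(D)$ with respect to~$T$.

For a homomorphism $\chi\colon L\to\T$ let $|\chi|=\max_{t\in T}\|\chi(t)\|$, and for $B\sub L$ let $\widehat B(\chi)$ be the mean of $e^{2\pi i\chi}$ over~$B$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_\chi|\widehat B(\chi)|^2=|L|/|B|\le M\qquad\text{whenever }T\sub B\sub L.
\end{equation}
Let $\eta>0$ be the least value of $|\chi|$ over all $\chi\ne0$.

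We first show that $\eta$ is small. Put $T_1=T^{\lceil1/\eta\rceil}$. There is a positive $j\le\log M+1$ such that $B=T_1^{j+1}$ has size at most $2|T_1^j|$. For each $\chi\ne0$, a suitable power of an element of~$T$ gives a $t\in T_1$ with $\|\chi(t)\|\ge1/4$. For every $x\in T_1^j$ both $x$ and~$xt$ lie in~$B$, and the squared distances of $e^{2\pi i\chi(x)}$ and $e^{2\pi i\chi(xt)}$ from $\widehat B(\chi)$ add up to at least~$1$. Hence the variance $1-|\widehat B(\chi)|^2$ is at least $|T_1^j|/(2|B|)\ge1/4$. By~\eqref{eq:parseval} we get $\sum_{\chi\ne0}|\widehat B(\chi)|^p<1$ for some $p=O(\log M)$. By Fourier inversion a product of $p$ independent uniform elements of~$B$ then takes every value in~$L$. Thus $D=O(\eta^{-1}\log^2M)$, that is, $\eta=O(1/(c\sqrt M))$. With $q=\lceil2\sqrt M\rceil$ we may therefore assume that $2q\eta\le1/6$ and $n\eta\le0.01$.

Fix $\chi$ with $|\chi|=\eta$. Let $g\in G$ and $\chi'(\ell)=\chi(g\ell g^{-1})$, so that $|\chi'|=\eta$ too. We claim that $\chi'=\pm\chi$. Every homomorphism~$\psi$ with $|\psi|\le1/6$ has $|\widehat T(\psi)|\ge1/2$, so by~\eqref{eq:parseval} there are at most $4M$ of these. Two of the combinations $a\chi+b\chi'$ with $0\le a,b\le q$ must therefore coincide. Hence $a\chi+b\chi'=0$ for some integers $(a,b)\ne(0,0)$ with $|a|,|b|\le q$. For $t\in T$ regard $\chi(t)$ and $\chi'(t)$ as real numbers in $[-\eta,\eta]$. Then $a\chi(t)+b\chi'(t)$ is an integer of absolute value at most~$1/6$, so it is zero. Taking maximal absolute values over~$T$ gives $|a|=|b|$, and the claim follows.

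Since $\chi\ne-\chi$, we obtain a homomorphism $\sigma\colon G\to\{\pm1\}$, trivial on~$L$, such that $\chi(g\ell g^{-1})=\sigma(g)\chi(\ell)$. Put
\[\theta(g)=\sum_{i=1}^n\sigma(t_i)\,\chi(\ell_i(g)).\]
From~\eqref{eq:cocycle} and $\sigma(t_i)=\sigma(g)\sigma(t_{i\cdot g})$ we get $\theta(gh)=\theta(g)+\sigma(g)\theta(h)$. So $g\cdot x=\theta(g)+\sigma(g)x$ defines an action on~$\T$ by isometries. For $s\in S$ we have $\|\theta(s)\|\le n\eta\le0.01$. An element $t\in T$ with $\|\chi(t)\|=\eta$ acts as the rotation by $n\chi(t)\ne0$.
\end{proof}

Next we turn an action on the circle into petals.

\begin{LEM}\label{lem:petals}
Let $\Gamma$ act on~$\T$ by isometries, with some element acting as a non-trivial rotation. Let $Y$ be an invariant set of order $O(\lambda(\eps))$. Suppose that $\alpha\colon Y\to\T$ is equivariant, and that $\|\alpha(u)-\alpha(u')\|\le0.01$ whenever $d(u,u')\le\eps$. Then $Y$ has a partition into petals as in Lemma~\ref{lem:bal}.
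\end{LEM}

\begin{proof}
Let $Y(x,a)=\{u\in Y:\|\alpha(u)-x\|\le a\}$, and let $Z(x,a)$ be the closest $Y(x,a)$--$\co{Y(x,a+0.01)}$ cut. The sets $Y(x,a)$ and $Y\sm Y(x,a+0.01)$ are $\eps$-apart. Applying Lemma~\ref{lem:apart} to them and intersecting the resulting cut with~$Y$, we see that $Z(x,a)$ has order $O(\lambda(\eps))$. Moreover $gZ(x,a)=Z(gx,a)$ for all $g\in\Gamma$.

We replace $\alpha$ by a map whose level sets we can control. Write $Z_x=Z(x,0.2)$. For $u\in Y$, the set of all~$x$ with $u\in Z_x$ contains the arc of radius $0.2$ around~$\alpha(u)$ and lies in the arc of radius $0.21$. Take any~$y$ in the smaller arc and put
\[\beta(u)=y+\frac12\int_0^{1/2}\big(\mathbf 1[u\in Z_{y+t}]-\mathbf 1[u\in Z_{y-t}]\big)\,dt\ \in\T.\]
This does not depend on~$y$, since moving $y$ forward by~$a$ within that arc lowers the integral by~$2a$. The map~$\beta$ is equivariant under rotations and reflections alike. The choice $y=\alpha(u)$ shows that $\|\beta(u)-\alpha(u)\|\le0.005$.

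On $Z=Z(0,0.19)$ we may use $y=0$ and regard $\beta$ as a real function with values in $[-1/4,1/4]$. Choose $t\in[0,1/2]$ uniformly, and then one of $Z\cap Z_t$ and $Z\sm Z_{-t}$ uniformly. This random subset of~$Z$ has order $O(\lambda(\eps))$, and it contains each $u\in Z$ with probability $1/2+2\beta(u)$. By Lemma~\ref{lem:average} there is an $x\in(0,0.01)\sm\beta(Y)$ for which $H=\{u\in Z:\beta(u)>x\}$ has order $O(\lambda(\eps))$.

The orbit $\Gamma x$ avoids $\beta(Y)$ and cuts~$\T$ into arcs. We take their non-empty preimages under~$\beta$, in their cyclic order, as the petals. This structure is invariant. A non-trivial rotation maps every petal to a different one, so each petal has measure at most~$1/2$.

A union of consecutive petals other than~$Y$ has the form $\beta^{-1}(I)$ for an arc~$I$ with ends $g_1x$ and~$g_2x$. By Lemma~\ref{lem:atoms} it suffices to show that $\beta^{-1}(I)$ is a union of atoms of the $102$ sets $g_1H$, $g_2H$ and $Z(j/100,0.01)$ for $0\le j<100$. Suppose that $u\in\beta^{-1}(I)$ and $u'\notin\beta^{-1}(I)$ share an atom. Then both lie in one of the sets $Z(j/100,0.01)$, so $u'\in Y$ and $\|\beta(u)-\beta(u')\|\le0.05$. The short arc between $\beta(u)$ and $\beta(u')$ contains an end $g_ix$ of~$I$. Hence $g_i^{-1}u$ and $g_i^{-1}u'$ both lie in~$Z$, with $\beta$-values on opposite sides of~$x$. Thus $g_iH$ splits $\{u,u'\}$, a contradiction.
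\end{proof}

It remains to put these pieces together. The first step below is the region growing argument of Leighton and Rao~\cite{LR}, applied to orbits.

\begin{proof}[Proof of Lemma~\ref{lem:bal}]
Take the family and the invariant set~$C$ from Lemma~\ref{lem:cover}. By~\eqref{eq:ball} the members of the family have measure at most~$3/4$. If $\nu(C)\le0.9$, then they form the desired partition together with~$C$. So assume that $\nu(C)>0.9$. Let $J=\lceil\log(2M)\rceil$ and $r=(J+1)\eps$.

We define invariant sets $C=C_0\supseteq C_1\supseteq\cdots$ and $X_0,X_1,\dots$ as follows. As long as $\nu(C_i)\ge1/2$, there is a $v_i\in C$ with $\nu(C_i\cap N_\eps(v_i))\ge1/(2M)$. Consider the sets $R_j=C_i\cap N_{j\eps}(\Gamma v_i)$ for $j\ge1$. Their measure cannot more than double $J$ times in a row, so $\nu(R_{j+1})\le2\nu(R_j)$ for some $j\le J$. Put $X_i=R_j$ and $C_{i+1}=C_i\sm R_{j+1}$. When this process ends, the sets~$X_i$ are pairwise $\eps$-apart and have total measure at least $(0.9-0.5)/2=0.2$.

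Join two elements of $\bigcup_iX_i$ if their distance is at most~$\eps$, and let $\cX$ be the family of components of this graph. Apply Lemma~\ref{lem:family} with $\delta=\eps/3$. The sets~$Y_X$ and the complement of their union form an invariant partition~$\cQ$ of width $O(\lambda(\eps))$. We may assume that it has a part~$Y$ with $\nu(Y)>0.9$. This part is invariant, and it is one of the~$Y_X$. Hence $Y\sub N_r(\Gamma v)$ for some $v\in C$, and any two elements of~$Y$ are joined by a sequence in~$Y$ with steps of length at most~$\eps$.

Let $S=\{g\in\Gamma:d(v,gv)\le3r\}$, a symmetric set. For $u\in Y$ let $\Gamma(u)$ be the non-empty set of all~$g$ with $d(u,gv)\le r$. Then $\Gamma(hu)=h\Gamma(u)$, and
\begin{equation}\label{eq:step}
g^{-1}g'\in S\quad\text{whenever }g\in\Gamma(u),\ g'\in\Gamma(u')\text{ and }d(u,u')\le\eps.
\end{equation}
As $Y$ is invariant, there is a $u\in Y$ with $1\in\Gamma(u)$. Applying~\eqref{eq:step} along a sequence from $u$ to~$gu$ shows that $S$ generates~$\Gamma$. The orbit $\Gamma v\sub C$ is covered by fewer than~$M$ balls of radius~$\eps$, so $\Gamma$ is covered by fewer than~$M$ left translates of~$S$. Thus $|\Gamma|\le M|S|$.

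If $D$ is the diameter of~$\Gamma$ with respect to~$S$, then $Y\sub N_{(3D+1)r}(v)$. So $(3D+1)r>1/9$ by~\eqref{eq:ball}. Write $\Lambda=\log(k/\eps)\le(9+\log c_1)\log k$. With implied constants independent of~$c_1$ we have $M=O(k\Lambda/\eps)$ and $r=O(\eps\Lambda)$, and therefore
\[\frac{(3D+1)^2}{M\log^4M}=\Omega\Big(\frac1{k\eps\Lambda^7}\Big)=\Omega\Big(\frac{c_1}{(9+\log c_1)^7}\Big).\]
For a sufficiently large absolute constant~$c_1$, Lemma~\ref{lem:circle} applies and yields an action of~$\Gamma$ on~$\T$.

By~\eqref{eq:step} the set $\Gamma(u)\cdot0$ has diameter at most $0.01$ for each $u\in Y$. Let $\alpha(u)$ be the midpoint of the shortest arc containing it. This map is equivariant. If $d(u,u')\le\eps$, then $(\Gamma(u)\cup\Gamma(u'))\cdot0$ also has diameter at most $0.01$, and so $\|\alpha(u)-\alpha(u')\|\le0.01$. Lemma~\ref{lem:petals} now provides the petals.
\end{proof}

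\section{Proof of Theorems~\ref{thm:duality} and~\ref{thm:main}}\label{sec:proof}

We build the hierarchy from the top down. To keep the orders from growing we use the strategy of Oum and Seymour~\cite{OS}: whenever the order of the current set is large, we split its boundary. The following measure represents that boundary invariantly. For $W\sub V$ let $\Gamma_W$ be the group of all automorphisms of~$f$ that map~$W$ to itself.

\begin{LEM}\label{lem:boundary}
If $f(W)>0$, then there is a $\Gamma_W$-invariant probability measure~$\nu$ on~$V$ such that $f(W\cap Q)\le f(Q)+\nu(Q)f(W)$ for all $Q\sub V$.
\end{LEM}

\begin{proof}
Enumerate $\co W$ as $u_1,\dots,u_n$, and define a measure~$\mu$ supported on~$\co W$ by
\[\mu(u_i)=\kappa(\{u_1,\dots,u_i\},W)-\kappa(\{u_1,\dots,u_{i-1}\},W)\ge0.\]
Its total mass is $f(W)$. By submodularity $\mu(X)\le\kappa(X,W)\le f(X)$ for all $X\sub\co W$. Averaging over $\Gamma_W$ preserves these properties, so we may assume that $\mu$ is invariant. Now $f(W\cup Q)=f(\co W\sm Q)\ge f(W)-\mu(Q)$, and submodularity gives $f(W\cap Q)\le f(Q)+\mu(Q)$. Take $\nu=\mu/f(W)$.
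\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find for each~$f$ a suitable hierarchy that is invariant under all automorphisms of~$f$. For we can then fix one function in each isomorphism class and transport its hierarchy to the others. By invariance the result does not depend on the isomorphism used, so this assignment is canonical.

Let $K_0\ge k$ be a common value for the bounds in Lemmas~\ref{lem:unbal} and~\ref{lem:bal}, and let $K=13K_0$. We prove the following by induction on~$|W|$:
\begin{center}\em
If $|W|=1$ or $f(W)\le11K_0$, then there is a $\Gamma_W$-invariant hierarchy on~$W$\\ whose nodes have the properties stated in the theorem.
\end{center}
The case $|W|=1$ is trivial, so let $|W|\ge2$. If $f(W)\le10K_0$, let $\nu$ be the uniform measure on~$W$. Otherwise take~$\nu$ from Lemma~\ref{lem:boundary}. In both cases,
\begin{equation}\label{eq:progress}
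f(Q)\le K_0\text{ and }\nu(Q)\le0.9\quad\Longrightarrow\quad W\cap Q\ne W\text{ and }f(W\cap Q)\le11K_0.
\end{equation}
This is clear in the first case, and in the second we have $f(W\cap Q)\le K_0+0.9f(W)<f(W)$.

One of Lemmas~\ref{lem:unbal} and~\ref{lem:bal} applies to $\Gamma_W$ and~$\nu$, and gives a partition~$\cQ$ of~$V$. If $\cQ$ has a part~$Y$ with petals, let $\cQ'$ be obtained by replacing~$Y$ with its petals; otherwise let $\cQ'=\cQ$. Each $Q\in\cQ'$ is a singleton or satisfies the premise of~\eqref{eq:progress}. So the induction hypothesis applies to every non-empty set $W\cap Q$ with $Q\in\cQ'$. We apply it to one such set in each $\Gamma_W$-orbit and transport the result to the rest of the orbit, which is again well defined by invariance.

To the union of these hierarchies we add~$W$. If there is a part~$Y$ with petals and $W$ meets at least two of them, we also add $W\cap Y$ and make it a cyclic node, with the cyclic order inherited from the petals. The node~$W$ is plain unless it equals this cyclic node. The resulting hierarchy is $\Gamma_W$-invariant.

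The new cyclic node, if there is one, has order and width at most $f(W)+K_0\le K$. If $W$ is plain, then its children are the non-empty sets $W\cap Q$ with $Q\in\cQ$. If $\cQ$ came from Lemma~\ref{lem:bal}, then $W$ has width at most $12K_0$, so every set of order at most~$k$ is $K$-light for its children. If $\cQ$ came from Lemma~\ref{lem:unbal}, then every $\nu$-small set is $12K_0$-light for them. Either way $W$ is $(K,k)$-unbreakable. This completes the induction, and $W=V$ gives the desired hierarchy~$\cH$.

Finally, consider two tangles of order greater than~$K$ that $\cH$ does not distinguish. Let $W$ be a minimal node that is big in both; such a node exists since $V$ is big. The following holds in each of the two tangles. Every child of~$W$ is small or a singleton, so every set of order at most~$K$ inside a child is small. Moreover, a union of two small sets is small if it has order at most~$K$. If $W$ were cyclic, then adding its children one by one in their cyclic order would show that $W$ is small. So $W$ is plain. Given a separation of order at most~$k$, let $A$ be a side that is $K$-light for the children of~$W$. Adding the intersections of~$A$ with the children one by one shows that $A\cap W$ is small. Since $\co W$ is small too, $\co A$ must be big. Hence the two tangles agree on all separations of order at most~$k$.
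\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
We may assume that $|V|\ge2$. By Theorem~\ref{thm:RS} there is a branch-decomposition of width at most~$k$. We repeat the construction above, with $K_0=O(k^2\log^8k)$ taken from Lemma~\ref{lem:bal} alone and with the following substitute for Lemma~\ref{lem:unbal}.

Suppose that no set of order at most~$k$ is balanced for~$\nu$. Direct each edge of the branch-decomposition towards its side of measure greater than~$2/3$, and consider a sink. Three sets of measure less than~$1/3$ cannot cover~$V$, so this sink is a leaf~$v$. Then $\nu(v)>2/3$, and hence $\cQ=\{\{v\},V\sm\{v\}\}$ is invariant. It has width at most~$k$, and its second part has measure less than~$1/3$.

Now every partition~$\cQ$ used in the construction has width at most~$K_0$. Therefore every node has width at most $12K_0$.
\end{proof}

\section{Graphs and a lower bound}\label{sec:graphs}

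A \emph{cycle-decomposition} of a graph is a cyclically ordered family of vertex sets, its \emph{bags}, which cover all vertices and edges and in which the bags containing any given vertex are consecutive. The \emph{torso} of a bag of a tree-decomposition is the graph induced on it, with its adhesion sets made complete.

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Isolated vertices can be given bags of their own, attached to a new root with an empty bag. So assume that our graph~$G$ has none. For $F\sub E(G)$ let $\partial F$ be the set of vertices incident both with an edge in~$F$ and with an edge outside~$F$. Then $f(F)=|\partial F|$ is a connectivity function on~$E(G)$. Let $\cH$ be its hierarchy from Theorem~\ref{thm:main}, viewed as a rooted tree.

Give each leaf $\{e\}$ the ends of~$e$ as its bag, and give each node the union of the sets $\partial W'$ over its children~$W'$. The bags containing a vertex~$x$ then form the subtree spanned by the edges at~$x$. So this is a canonical tree-decomposition. Its adhesion sets are the sets $\partial W$ with $W\in\cH\sm\{E(G)\}$, and they have size at most~$K$.

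Let $W$ be a plain node, and suppose that $F\sub E(G)$ is $K$-light for its children. Let $U$ be a random union of these children. A vertex of the bag all of whose edges lie in~$F$ belongs to $\partial(F\cap U)$ with probability at least~$1/2$. So there are at most $2K$ such vertices. Given a separation $(A,B)$ of~$G$ of order at most~$k$, we can take as~$F$ either $E(G[A])$ or its complement. Hence the bag is $(2K+k,k)$-unbreakable. If $W$ has width at most~$K$ we can take $F=E(G)$, and the bag has size at most~$2K$.

Now let $W$ be cyclic, with children $W_1,\dots,W_n$ in this order. Call a vertex of its bag \emph{local} if all its edges lie in a run of at most $n/2$ consecutive children. There is then a unique shortest such run. Let $V_i$ consist of all non-local vertices of the bag and those local ones whose run includes~$W_i$. Then $V_i\supseteq\partial W_i\cup\partial W$, and every edge of the torso lies within one of these adhesion sets. So the~$V_i$ form a canonical cycle-decomposition of the torso.

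The children can be divided into at most three runs of length at most~$n/2$, and every non-local vertex lies in the boundary of the union of one of them. Every local vertex in~$V_i$ lies in $\partial W_i$ or in $\partial(W_{i+1}\cup\dots\cup W_{i+\lfloor n/2\rfloor})$. Thus $|V_i|\le5K$.

If $G$ has tree-width at most~$k$, then $f$ has branch-width at most $k+1$ by~\cite{RS}, and we use Theorem~\ref{thm:duality} in place of Theorem~\ref{thm:main}.
\end{proof}

\begin{EX}\label{ex:torus}
Let $p$ be an odd prime, and let $f$ be the edge-cut function of the toroidal grid on $V=\Z_p^2$. Listing the vertices row by row shows that $f$ has branch-width at most $k=2p+2$.

In a canonical hierarchy the children of~$V$ form a partition that is invariant under translations, so they are the cosets of a proper subgroup. This subgroup is invariant under $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(y,x)$, and is therefore trivial. So the children are the singletons. As $\Z_p^2$ does not embed into a dihedral group, the node~$V$ is plain.

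Let $A$ consist of $(p-1)/2$ or $(p+1)/2$ consecutive rows, so that $f(A)=2p$ and $\co A$ has the same form. At least $2|A|$ edges are incident with~$A$, and a uniformly random subset of~$A$ cuts each of them with probability~$1/2$. Some subset of~$A$ thus has order at least $|A|\ge p(p-1)/2$. Hence the node~$V$ has width at least $p(p-1)/2$, and it is not $(K,k)$-unbreakable for any smaller~$K$.
\end{EX}

The bounds in Theorems~\ref{thm:duality} and~\ref{thm:main} must therefore be $\Omega(k^2)$. The function $f/p$ has branch-width at most~$3$, while its canonical hierarchies have unbounded width as $p$ grows. So neither theorem extends to real-valued order functions. We leave open whether the logarithmic factor in Theorem~\ref{thm:duality} can be removed, and whether Theorem~\ref{thm:main} also holds with a nearly quadratic bound.

\end{document}
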